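# A Single Spin Switches a Dissipative Phase in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** At fixed intensive controls, one added spin can change the steady-state phase of a dissipative collective spin, but the known switch takes a time exponential in the particle number $N$. Here we show that nearly linear time suffices. With gain balanced against loss, zeros of the jump amplitudes form a one-way valve on the Dicke ladder whose direction is set by the parity of $N$. An exactly solvable model then switches between two prescribed rings in time $O(N^{1+\delta})$, for any fixed $\delta>0$. A macroscopic parity contrast is already reached in time $O(N\ln^2N)$, as is any periodic dependence of the polarization on $N$, to any fixed accuracy. We prove that $N\ln^2N$ is the optimal mixing time for a one-spin switch among $U(1)$-symmetric polynomial collective generators, and that any nonzero mean-field drift forces an exponential time. The fast switch survives multisector loading and removal, and tolerates inverse-polynomial noise.

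---

***Introduction.—*** An intensive observable of a large system usually cannot resolve a single particle. Collective spins offer an exception, because integer and half-integer representations can support different steady states. For this exception to be observable, however, the system must reach its new steady state before it loses another particle. This leads to a basic question: how fast can one spin switch a macroscopic phase when all intensive controls are fixed?

Even–odd effects were first found for spins in a squeezed reservoir [1,2]. They are not slow, but they require a squeezing parameter that grows with size, $e^{2r}\gtrsim N$ [2]. Jie [3] recently obtained a switch at fixed controls in the gain–loss model of Dutta, Zhang and Haque [4]. There the integer Dicke ladder samples a zero of the loss amplitude, and the steady state alternates between a ring and the south pole. The transfer is activated, like other switching between collective-spin attractors [5]. At $N=1024$ the two directions take about $10^{205}$ and $10^{310}$ dissipation times, and an exponentially weak additional loss erases the effect [3]. In classical kinetics, noise and discreteness can select states without a deterministic barrier [6–8], and stable computation of parity by finite-state agents needs linear time [9].

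In this Letter, we combine the sampled zero of Ref. [3] with noise-induced selection and remove the exponential cost. We construct switches with nearly linear relaxation time, first for parity and then for any modulus. We also prove a matching speed limit for a class that contains both our models and that of Ref. [3]. All results are analytic.

***Model, symmetry and exact solution.—*** Consider $N$ spins $1/2$, and write $S=N/2$. In units of the dissipation rate,

$$
\dot{\hat\rho}=\mathcal L\hat\rho=-i[\omega_0\hat S_z,\hat\rho]+\sum_{\alpha=+,-,0}\mathcal D[\hat L_\alpha]\hat\rho ,
\tag{1}
$$

where $\mathcal D[\hat L]\hat\rho=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$ and

$$
\hat L_\pm=\frac{\hat S_\pm F_\pm(\hat S_z)}{\sqrt S},\qquad
\hat L_0=\frac{\hat S_z}{\sqrt S},\qquad
F_\pm(m)=\prod_{a=1}^n\frac{m-z_aS-c_a^\pm}{S}.
\tag{2}
$$

Each factor is a *node*. The distinct latitudes $z_a$ and the complex offsets $c_a^\pm$ do not depend on $N$. Gain and loss agree at leading order, so the mean-field drift of $z=m/S$ vanishes. The dephasing $\hat L_0$ serves only to damp coherences.

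The total spin $J$ is conserved [10]. We work in one irreducible spin-$J$ representation and trace out multiplicities. Unless stated otherwise, $N$ is large and $J\ge\lambda S$, with $\max_a|z_a|<\lambda<1$ fixed. Constants, including those in $O(\cdot)$ and in the two-sided bound $\asymp$, are independent of $N$, $J$ and $m$.

By weak $U(1)$ symmetry, the Dicke populations follow a birth–death chain with rates

$$
W_m^\pm=\frac{(J\mp m)(J\pm m+1)}{S}\,|F_\pm(m)|^2 .
\tag{3}
$$

The stationary populations obey the zero-current condition

$$
p_{m+1}|F_-(m+1)|^2=p_m|F_+(m)|^2 .
\tag{4}
$$

Near node $a$ this gives a power law rather than an exponential,

$$
p_m\propto|m-z_aS|^{-1-\delta_a},\qquad \delta_a=1-2\operatorname{Re}(c_a^--c_a^+).
\tag{5}
$$

Table I lists the nodes we use. A trap collects weight. The other three are valves, which block one direction when the ladder samples their real zero.

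**Table I.** Node types. Here $0\le\delta<1$. The offset $c_0$ and the latitudes of valves are rational.

| Node | $c^-$ | $c^+$ | $\delta_a$ | Blocks |
|---|---|---|---|---|
| Trap | $i$ | $i-\frac{1-\delta}2$ | $\delta$ | nothing |
| Floor | $c_0$ | $c_0-\frac12+i$ | $0$ | one downward step |
| Ceiling | $c_0+\frac12+i$ | $c_0$ | $0$ | one upward step |
| Parity valve, $z_a=0$ | $0$ | $-\frac12$ | $0$ | $0\to-1$ (even $N$); $-\frac12\to\frac12$ (odd $N$) |

We measure speed by the mixing time $t_{\rm mix}$, the least $t$ such that $\frac12\|e^{t\mathcal L}\hat\rho-\hat\rho_{\rm ss}\|_1\le\frac14$ for every initial state. The error after $k$ mixing times is at most $2^{-k}$, and the full Liouvillian gap is at least $\ln2/t_{\rm mix}$ (End Matter, Sec. A).

***Parity-selected phases in nearly linear time.—*** Choose latitudes $-1<z_{\rm o}<0<z_{\rm e}<1$. Put a trap at each and a parity valve between them:

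$$
\begin{aligned}
\hat L_+&=S^{-7/2}\,\hat S_+\big(\hat S_z+\tfrac12\big)\prod_{a={\rm e,o}}\big(\hat S_z-z_aS+\tfrac{1-\delta}2-i\big),\\
\hat L_-&=S^{-7/2}\,\hat S_-\hat S_z\prod_{a={\rm e,o}}\big(\hat S_z-z_aS-i\big).
\end{aligned}
\tag{6}
$$

Even $N$ samples the loss zero and is confined to $m\ge0$. Odd $N$ samples the gain zero and is confined to $m<0$. On these half-ladders the unique steady state is

$$
p_m\propto\frac{\Gamma(|m|+\beta)^2}{\Gamma(|m|+\beta+\frac12)^2}
\prod_{a={\rm e,o}}\left|\frac{\Gamma(m-z_aS+\frac{1-\delta}2-i)}{\Gamma(m-z_aS+1-i)}\right|^2,
\tag{7}
$$

with $\beta=\frac12$ for even $N$ and $\beta=0$ for odd $N$, as substitution into Eq. (4) shows.

Neither parity has to overcome an exponential barrier. For every fixed $0<\delta<1$, we prove in Supplemental Material (SM), Sec. I, that

$$
\big\langle|z-z_{\rm e,o}|\big\rangle_{\rm ss}=O(N^{-\delta}\ln N),\qquad
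t_{\rm mix}=O(N^{1+\delta}\ln N).
\tag{8}
$$

The two sequences therefore converge to phase-averaged rings at $z_{\rm e}$ and $z_{\rm o}$. At $\delta=0$ the rings share their weight with the equator. The contrast remains macroscopic, and for some $c>0$,

$$
\langle z\rangle_{\rm ss}^{\rm e}\ge c,\qquad \langle z\rangle_{\rm ss}^{\rm o}\le-c,\qquad t_{\rm mix}=O(N\ln^2N).
\tag{9}
$$

For $\delta>0$ the traps may also sit at the poles. In sectors with $S-J$ bounded, the first bound in Eq. (8) persists and $t_{\rm mix}=O(N^2)$. The choice $z_{\rm o}=-1$ gives the ring and south pole of Ref. [3] in quadratic time. Taking $z_{\rm e}=1$ as well gives the largest possible contrast, $2$.

Quadratic jumps already suffice for a polynomial-time switch. Keep the loss $\hat L_-=S^{-3/2}\hat S_-\hat S_z$ of Refs. [3,4] and use the gain $\hat L_+=S^{-3/2}\hat S_+(\hat S_z+\frac34)$. The stationary distributions are then broad, and for $J=S$,

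$$
\langle z\rangle^{\rm e}_{\rm ss}\to\tfrac13,\qquad
\langle z\rangle^{\rm o}_{\rm ss}\to-\tfrac19,\qquad
t_{\rm mix}=O(N^{3/2})
\tag{10}
$$

(End Matter, Sec. C).

***Phases selected by $N\bmod q$.—*** Reference [3] suggested $q$-step jumps as a route to other moduli. Such jumps split the ladder into disconnected classes. Valves achieve the selection with one-step jumps and a unique steady state.

Fix $q\ge2$, arbitrary targets $\zeta_0,\dots,\zeta_{q-1}\in(-1,1)$ and a resolution $r>0$. In SM, Sec. II, we construct a model of the form (2) such that

$$
\Pr\nolimits_{\rm ss}\big(|z-\zeta_{N\bmod q}|\le r\big)=1,\qquad t_{\rm mix}=O(N\ln^2N).
\tag{11}
$$

A finite covering by congruences ensures that each $N$ activates exactly one floor and one ceiling, on either side of its target. If traps with $\delta>0$ are added, the steady state converges to the ring at $\zeta_{N\bmod q}$ and obeys both bounds in Eq. (8).

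***Speed limit.—*** We now allow any Hamiltonian that is a function of $\hat S_z$, and any finite set of Kac-normalized jumps

$$
\hat L_\alpha=\sqrt S\,\big(\hat S_\pm/S\big)^{|k_\alpha|}f_\alpha\big(\hat S_z/S,\,1/S\big),\qquad \pm=\operatorname{sgn}k_\alpha .
\tag{12}
$$

The integers $k_\alpha$ and the complex polynomials $f_\alpha$ are independent of $N$. This class includes multistep jumps and does not require detailed balance. Its mean-field drift is

$$
v(z)=\sum_\alpha k_\alpha(1-z^2)^{|k_\alpha|}|f_\alpha(z,0)|^2 .
\tag{13}
$$

Take $J=S$. Suppose that, for a fixed continuous function $g$, the stationary values of $\langle g(z)\rangle$ at sizes $N$ and $N+1$ differ by at least a fixed positive amount along an infinite set of $N$. Then there is $c>0$ such that, for all large $N$ in that set,

$$
\max\{t_{\rm mix}(N),t_{\rm mix}(N+1)\}\ \ge\
\begin{cases}
e^{cN}, & v\not\equiv0,\\
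c\,N\ln^2N, & v\equiv0 .
\end{cases}
\tag{14}
$$

The proof is in SM, Sec. III. Equations (9) and (11) are thus optimal up to constants, and the exponent in Eq. (8) approaches the optimal value $1$. The model of Ref. [3] has $v=(1-z^2)(\Gamma_+-\Gamma_-z^2)$, with gain and loss rates $\Gamma_\pm$. Its exponential time is shared by every switch in the class with nonzero drift.

The logarithms have a simple origin. Without drift, the chain follows a parity-blind diffusion except near points $z_0$ where its rates vanish. To detect the lattice, it must approach such a point and leave again. The variable $\ln|z-z_0|$ has to travel a distance of order $\ln N$ with a diffusion constant of order $1/N$. A bias helps one direction only by obstructing the other.

***One-spin loading and noise tolerance.—*** Physical loading populates several total-spin sectors [3]. Our valves act identically in all of them, because $m+S$ is always an integer. Start in the symmetric sector, and add or remove spins in any order, with the added spins in arbitrary states. As long as the number of additions is at most $(1-\lambda)S$, every populated sector obeys the bounds (8), (9) or (11). Each operation is followed by a switch within $O(t_{\rm mix})$, without postselection (End Matter, Sec. B).

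Fast mixing also gives stability. A collective perturbation $\mathcal V$ moves the steady state by at most

$$
\|\hat\rho_{\rm ss}'-\hat\rho_{\rm ss}\|_1\le2\|\mathcal V\|\,t_{\rm mix},
\tag{15}
$$

where $\|\mathcal V\|$ is the induced trace norm. An edge-restoring loss $\sqrt{\kappa/S}\,\hat S_-$, or a relative gain–loss imbalance $\kappa$, has $\|\mathcal V\|=O(\kappa N)$. The switches (9) and (11) therefore survive whenever $\kappa\ll(N\ln N)^{-2}$. The corresponding tolerance to edge restoration in Ref. [3] is $e^{-\Theta(N)}$.

***Conclusion and discussion.—*** The exponential time of the one-spin switch comes from mean-field drift, and it disappears when fluctuations alone select the phase. Within the class (12), the optimal mixing time of a switch is $\Theta(N\ln^2N)$, and it is attained by an explicit model with quartic jumps.

The price is a balance of gain and loss. Equation (14) shows that this is unavoidable, and Eq. (15) shows that polynomial precision is enough. The factor $\ln^2N$ in the lower bound concerns the worst initial state. For the add–remove protocol itself we prove the slightly weaker bound $cN$, together with $e^{cN}$ for nonzero drift (SM, Sec. III.E). We have not optimized constants or the degree needed for Eq. (11). Whether breaking $U(1)$ symmetry allows a sublinear switch remains open.

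## End Matter

***A. From populations to the full density matrix.—*** Write $\mathcal L=\mathcal L'+\mathcal D[\hat L_0]$. The channel $e^{t\mathcal D[\hat L_0]}$ averages rotations about the $z$ axis over a Gaussian angle of variance $t/S$. It commutes with $\mathcal L'$ by covariance. The uniform average over rotations is the projection $\mathcal P$ onto Dicke populations. Comparing the Fourier series of the two angular densities gives

$$
\|e^{t\mathcal L}\hat\rho-\mathcal Pe^{t\mathcal L}\hat\rho\|_1\le2\sum_{l\ge1}e^{-l^2t/(2S)} .
\tag{A1}
$$

Suppose the population chain has a unique stationary law and is within total variation $1/8$ of it after time $T$, from every starting level. Then the quantum steady state is unique and diagonal, and $t_{\rm mix}\le T+O(S)$.

Every traceless Hermitian $\hat X$ is a multiple of a difference of two orthogonal states. The definition of $t_{\rm mix}$ therefore gives

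$$
\|e^{t_{\rm mix}\mathcal L}\hat X\|_1\le\tfrac12\|\hat X\|_1 .
\tag{A2}
$$

Iteration gives the error $2^{-k}$. An eigenoperator with nonzero eigenvalue is traceless. Applying the iterated bound to its Hermitian and anti-Hermitian parts gives the gap bound.

***B. Loading, removal and perturbations.—*** Adding or removing a spin couples $J$ only to $J\pm\frac12$. An addition thus raises $S-J$ by at most one, and a removal does not raise it. After $\ell$ additions and any number of removals, the state is supported on $J\ge S-\ell$.

Collective operators preserve $J$ and act trivially on multiplicities. Each multiplicity-traced diagonal block therefore evolves under its own spin-$J$ generator, and collective observables are weighted sums over these blocks, as in Ref. [3]. Our bounds are uniform in $J\ge\lambda S$ and in the initial state, so they apply to the sum.

For Eq. (15) we use a standard contraction argument [11]. If $(\mathcal L+\mathcal V)\hat\rho'_{\rm ss}=0$, then $\|e^{t\mathcal L}\hat\rho'_{\rm ss}-\hat\rho'_{\rm ss}\|_1\le t\|\mathcal V\|$. Applying Eq. (A2) to $\hat X=\hat\rho'_{\rm ss}-\hat\rho_{\rm ss}$ gives $\|\hat X\|_1\le t_{\rm mix}\|\mathcal V\|+\frac12\|\hat X\|_1$, which is Eq. (15).

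Single-spin noise at rate $\gamma_1$ does not conserve $J$. By Duhamel's formula it changes the state by $O(N\gamma_1t)$ during a time $t$. An individual switch therefore completes if $\gamma_1\ll1/(Nt_{\rm mix})$.

***C. The quadratic switch.—*** This model has one node, with $z_1=0$, $c^-=0$ and $c^+=-\frac34$, so $\delta_1=-\frac12$. The gain zero is never sampled. Equation (4) is solved by $w_m=\Gamma(m+\frac34)^2/\Gamma(m+1)^2$, and $w_m\sim m^{-1/2}$ for large positive $m$.

For even $N$ the support is $m\ge0$. For odd $N$ and $m<0$, the reflection formula gives

$$
w_m=\frac{2\,\Gamma(|m|)^2}{\Gamma(|m|+\frac14)^2}\sim2|m|^{-1/2}.
\tag{C1}
$$

Since $|z|^{-1/2}$ is integrable, the moments converge as Riemann sums. Each hemisphere has mean $|z|=\frac13$. For odd $N$ the northern and southern weights are $\frac13$ and $\frac23$, which gives $-\frac19$. Equation (S6) below gives $t_{\rm mix}=O(N^{3/2})$.

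## Supplemental Material

### I. Steady states and relaxation of the balanced ladder

#### I.A. Segments and stationary weights

Call the bond $(m,m+1)$ an *active floor* if $W_{m+1}^-=0$, and an *active ceiling* if $W_m^+=0$. We make three assumptions:

1. Every real offset is rational and belongs to a node with rational latitude.
2. No bond is blocked in both directions.
3. Every active floor lies below every active ceiling.

The blocked bonds cut the ladder into at most $2n+1$ segments. The segment between the highest floor and the lowest ceiling is the only closed class; a ladder end replaces either one if it is absent. Segments below it can be left only upward, and segments above it only downward.

Put $\xi_a=m-z_aS$, $d_m=1+\min_a|\xi_a|$ and $e_m=1+J-|m|$. Every nonzero factor in Eq. (2) obeys $|\xi_a-c_a^\pm|\asymp1+|\xi_a|$. For a nonreal offset this is immediate. For a real offset it holds because $\xi_a-c_a^\pm$ lies in a fixed rational lattice. The nodes are a distance of order $S$ apart, so every nonzero rate satisfies

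$$
W_m^\pm\asymp e_m\,(d_m/S)^2 .
\tag{S1}
$$

On a bond that is open in both directions, node $a$ contributes

$$
\ln\frac{|\xi_a-c_a^+|^2}{|\xi_a+1-c_a^-|^2}
=-(1+\delta_a)\ln\frac{1+|\xi_a+1|}{1+|\xi_a|}+O\big((1+|\xi_a|)^{-2}\big)
\tag{S2}
$$

to the logarithm of the ratio in Eq. (4). Indeed, the logarithmic expressions on both sides equal $-(1+\delta_a)/\xi_a+O(\xi_a^{-2})$ at large $|\xi_a|$, and they are bounded otherwise.

The main terms telescope and the errors are summable. On each segment, the positive solution of Eq. (4) can therefore be normalized so that

$$
w_m\asymp\prod_a\Big(\frac{1+|\xi_a|}{S}\Big)^{-1-\delta_a}\asymp(d_m/S)^{-1-\delta_{a(m)}},
\tag{S3}
$$

where $a(m)$ is the node nearest to $m$. This is the precise form of Eq. (5).

#### I.B. Passage times and coupling

Define

$$
h(\delta)=\sum_{d=1}^N\frac1d\Big(\frac Sd\Big)^\delta\asymp
\begin{cases}S^\delta,&\delta>0,\\ \ln S,&\delta=0,\\ 1,&\delta<0.\end{cases}
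$$

By Eq. (S3), the mass of any segment obeys

$$
M=\sum_mw_m\le CS\max_ah(\delta_a).
\tag{S4}
$$

By Eqs. (S1) and (S3), $1/(w_mW_m^\pm)\asymp e_m^{-1}(d_m/S)^{\delta_{a(m)}-1}$ for each nonzero rate. Within a small fixed fraction of $S$ from node $a$, we have $e_m\asymp S$, and these terms sum to $O(h(-\delta_a))$. Elsewhere $d_m\asymp S$, and they sum to $O(\sum_m1/e_m)=O(\ln S)$. Summing over the nonzero rates of a segment gives the resistance bound

$$
R=\sum_{m,\pm}\frac1{w_mW_m^\pm}\le C\Big[\ln S+\max_ah(-\delta_a)\Big].
\tag{S5}
$$

Consider a segment that cannot be left downward. The mean time $T_m$ to pass from $m$ to $m+1$ obeys $W_m^+T_m=1+W_m^-T_{m-1}$, with $W_m^-=0$ at the bottom. Hence

$$
T_m=\frac{1}{w_mW_m^+}\sum_{m'\le m}w_{m'},
$$

where the sum runs over the segment. This includes the exit step through an active floor. Any upward passage thus takes mean time at most $MR$, and the downward case is symmetric.

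We now apply the usual coupling for birth–death chains [12]. Run two copies independently until they meet. Both enter the closed segment in mean time $O(MR)$. The upper copy then reaches the bottom of that segment in mean time at most $MR$. By then the copies have met, because they move by single steps and never jump simultaneously.

By Markov's inequality, the total-variation distance at time $t$ is $O(MR/t)$. With End Matter, Sec. A, we obtain

$$
t_{\rm mix}\le CS\,\max_ah(\delta_a)\,\Big[\ln S+\max_ah(-\delta_a)\Big].
\tag{S6}
$$

#### I.C. The parity switch

For Eq. (6), exactly one bond is blocked for each $N$, so the assumptions of Sec. I.A hold. The exponents are $\delta,0,\delta$, and Eq. (S6) gives the times in Eqs. (8) and (9).

Let $z_*$ be the trap in the closed segment. For $0<\delta<1$, Eq. (S3) gives $\sum_mw_m\ge cS^{1+\delta}$ on that segment, and

$$
\sum_mw_m\,|m/S-z_*|\le C\sum_{d=1}^N(d/S)^{-\delta}+CS\ln S\le C'S\ln S .
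\tag{S7}
$$

The first term comes from the trap. The second bounds all remaining mass. Dividing proves the first bound in Eq. (8).

For $\delta=0$ the total mass is $O(S\ln S)$, and the levels with $|z-z_*|\le|z_*|/2$ carry at least $cS\ln S$. The whole support lies in one hemisphere, so Eq. (9) follows.

Finally, let a trap with $0<\delta<1$ lie at a pole, with $S-J$ bounded. Equations (S1)–(S4) and (S7) are unchanged. Near that pole $e_m\asymp d_m$, so its contribution to $R$ is $O(S^{1-\delta}\sum_dd^{\delta-2})=O(S^{1-\delta})$. Hence $MR=O(S^2)$.

### II. Valves for an arbitrary modulus

Let $k$ be coprime to $Q$, with $0<k<Q$. Consider a floor or ceiling with latitude $2k/Q-1$ and $c_0=-kb/Q$, where $b$ is an integer. Its real zero is located at $m+S=k(N-b)/Q$. For large $N$, this is a ladder site exactly when $N\equiv b\pmod Q$.

Fix an interval $I\subset(-1,1)$ and a residue $s$ modulo $q$. We claim that there are finitely many such valves, at distinct latitudes in $I$, with the following property: exactly one is active if $N\equiv s\pmod q$, and none is active otherwise.

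Take $Q=2^jq$ and numerators $k\equiv1\pmod{2q}$, which are coprime to $Q$. At least $2^j|I|/4-1$ of the resulting latitudes lie in $I$. This number is at least $2^j|I|/8$ for all $j\ge j_0$. Different values of $j$ give different reduced denominators, and hence different latitudes.

At level $j$, the class $s\bmod q$ splits into $2^j$ classes modulo $Q$. Starting from $j_0$, assign the available latitudes to distinct classes that are not yet covered, and then pass to level $j+1$. Each level either completes the cover or covers a further fraction of at least $|I|/8$ of the original class. The process stops after at most $\lceil8/|I|\rceil$ levels, which proves the claim.

Shrink $r$ so that each $[\zeta_s-r,\zeta_s+r]$ lies in $(-1,1)$ and contains no other distinct target. Choose pairwise disjoint closed intervals

$$
I_s^-\subset(\zeta_s-r,\zeta_s),\qquad I_s^+\subset(\zeta_s,\zeta_s+r).
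$$

For each $s$, apply the claim with floors in $I_s^-$ and with ceilings in $I_s^+$.

Every large $N$ now has one active floor and one active ceiling. They enclose $\zeta_{N\bmod q}$ and lie within distance $r$ of it. The assumptions of Sec. I.A hold and all $\delta_a=0$, so Eq. (S6) proves Eq. (11).

If a trap with $\delta>0$ is added at each distinct target, the closed segment contains exactly one trap. Equations (S6) and (S7) then give both bounds in Eq. (8).

### III. Proof of the speed limit

#### III.A. Rates and reduction

Put $\varepsilon=1/S$. For Eq. (12) with $J=S$, the populations jump by $k\neq0$ at rate $W_k=SP_k(z,\varepsilon)$, where

$$
P_k=\sum_{\alpha:k_\alpha=k}|f_\alpha(z,\varepsilon)|^2\prod_{j=0}^{|k|-1}(1\mp z-j\varepsilon)\big(1\pm z+(j+1)\varepsilon\big),
\qquad\pm=\operatorname{sgn}k .
\tag{S8}
$$

Write $P_k=A_k(z)+\varepsilon B_k(z)+O(\varepsilon^2)$. Then $v=\sum_kkA_k$. Define also $u=\sum_kkB_k$ and $D=\frac12\sum_kk^2A_k$. On a fixed smooth function, the generator $\mathcal G$ of the chain acts as

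$$
\mathcal G\phi=v\phi'+\varepsilon(u\phi'+D\phi'')+O(\varepsilon^2).
\tag{S9}
$$

Suppose Eq. (14) fails. Along a subsequence we can then choose times $t_N$ whose ratio to both mixing times diverges, with

$$
t_N=e^{o(N)}\ \text{ if }v\not\equiv0,\qquad t_N=o(N\ln^2N)\ \text{ if }v\equiv0 .
$$

Pass to a further subsequence so that the stationary laws of $z$ at sizes $N$ and $N+1$ converge weakly to $\nu$ and $\nu'$. The assumed contrast gives $\nu\ne\nu'$. By the choice of $t_N$:

**(M)** From any sequence of initial levels, the law of $z$ at time $t_N$ converges weakly to $\nu$ for size $N$, and to $\nu'$ for size $N+1$.

We show that (M) forces $\nu=\nu'$. We repeatedly use Dynkin's formula in the following form. If $\phi\ge0$ and $\mathcal G\phi\le K$ before a stopping time $\tau$, with $K\ge0$, then $\mathbb E\,\phi(z_{t\wedge\tau})\le\phi(z_{t=0})+Kt$.

#### III.B. Nonzero drift

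Let $y\in(-1,1)$ have $v(y)>0$, and take $r$ small enough that $v>0$ on $[y-r,y+r]$. For $\phi=e^{-\theta S(z-y)}$,

$$
\mathcal G\phi=S\phi\,\big[-\theta v(z)+O(\theta^2)+O(\varepsilon)\big].
$$

For a small fixed $\theta>0$ and large $S$, this is negative on $[y-r,y+r]$. Above that interval it is at most $CS$. Starting from $z\ge y$, we therefore have

$$
\Pr(\text{reach }z<y-r\text{ by time }t)\le(1+CSt)\,e^{-\theta rS}.
\tag{S10}
$$

Since $r$ can be arbitrarily small, (M) implies that both limits are supported in $[y,1]$. Likewise, $v(y)<0$ confines both to $[-1,y]$.

Suppose the union of the two supports contained two distinct points. The nonzero polynomial $v$ is nonzero somewhere strictly between them, which contradicts the confinement just proved. Hence $\nu$ and $\nu'$ are the same point mass.

#### III.C. Zero drift: crossing a logarithmic window

From now on $v\equiv0$. Call $z_0$ *singular* if it is an interior zero of $D$, or a pole at which $u=0$. Put $x=z-z_0$. At a singular point, every $P_k$ vanishes to second order in $(x,\varepsilon)$.

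For an interior point, $D(z_0)=0$ forces $f_\alpha(z_0,0)=0$ whenever $k_\alpha\ne0$, and the claim follows from Eq. (S8).

At $z_0=1$, the product in Eq. (S8) already vanishes to second order when $|k|\ge2$. For the one-step channels, put $\chi_\pm=\sum_{k_\alpha=\pm1}|f_\alpha(1,0)|^2$. Equation (S8) gives $u(1)=-2\chi_-$. Dividing $v\equiv0$ by $1-z^2$ gives $\chi_+=\chi_-$. Thus $u(1)=0$ makes all one-step amplitudes vanish at $(1,0)$. The other pole is symmetric.

Consequently $u(z_0)=0$ and $D=\sigma x^2+O(|x|^3)$, with $\sigma\ge0$. The increments $\Delta z=k\varepsilon$ satisfy

$$
\begin{aligned}
\sum_kW_k\,\Delta z&=\varepsilon\big[u'(z_0)x+O(x^2+\varepsilon)\big],\\
\sum_kW_k(\Delta z)^2&=\varepsilon\big[2\sigma x^2+O(|x|^3+\varepsilon|x|+\varepsilon^2)\big],\\
\sum_kW_k|\Delta z|^3&=O\big(\varepsilon^2(|x|+\varepsilon)^2\big).
\end{aligned}
$$

Set $\mu=u'(z_0)-\sigma$, which is the same for both sizes. For $|x|\ge\frac12\varepsilon^{2/3}$ and fixed $\theta>0$, Taylor's formula gives

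$$
\begin{aligned}
\mathcal G\ln|x|&=\varepsilon\big[\mu+O(|x|+\varepsilon/|x|)\big],\\
\sum_kW_k(\Delta\ln|x|)^2&=O(\varepsilon),\\
\mathcal G|x|^{-\theta}&=\varepsilon|x|^{-\theta}\big[-\theta\mu+\theta^2\sigma+O(|x|+\varepsilon/|x|)\big].
\end{aligned}
\tag{S11}
$$

We apply Lyapunov functions in the spirit of Lamperti [13] to the window $\varepsilon^{2/3}\le|x|\le\varepsilon^{1/3}$. Its logarithmic width is $\Lambda=\frac13\ln S$. Write $[\,\cdot\,]_+$ for the positive part.

*Inward crossing, $\mu\ge0$.* Take $\phi=[\ln(\varepsilon^{1/3}/|x|)]_+^2$, start at $|x|\ge\varepsilon^{1/3}$, and stop when $|x|<\varepsilon^{2/3}$. As a function of $\ln|x|$, $\phi$ has a 2-Lipschitz derivative, which lies in $[-2\Lambda,0]$ before stopping. For $|x|>2\varepsilon^{1/3}$ we have $\mathcal G\phi=0$. Otherwise Eq. (S11) gives

$$
\mathcal G\phi\le C\varepsilon(\Lambda\varepsilon^{1/3}+1)\le C'\varepsilon .
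$$

*Outward crossing, $\mu\le0$.* Take $\phi=[\ln(|x|/\varepsilon^{2/3})]_+^2$, start at $|x|\le\varepsilon^{2/3}$, and stop when $|x|>\varepsilon^{1/3}$. For $|x|<\frac12\varepsilon^{2/3}$ we have $\mathcal G\phi=0$. Otherwise the same estimate applies, with the derivative now in $[0,2\Lambda]$.

In both cases $\phi$ starts at zero and exceeds $\Lambda^2$ on stopping. Hence

$$
\Pr(\text{crossing by time }t_N)\le\frac{C\,t_N}{S\ln^2S}\longrightarrow0 .
\tag{S12}
$$

#### III.D. Zero drift: the two limits coincide

Suppose some singular point has $\mu\le0$. Start at the level nearest to it. By Eq. (S12) and (M), both limits are the point mass at $z_0$.

Suppose an interior singular point has $\mu>0$. Jumps have size $O(\varepsilon)$, so passing $z_0$ requires an inward crossing of the window. Starting from the north pole shows that both limits are supported in $[z_0,1]$. Starting from the south pole shows that they are supported in $[-1,z_0]$. Again both are the point mass at $z_0$.

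In the remaining case, $D>0$ on $(-1,1)$ and every singular pole has $\mu>0$. Stationarity and Eq. (S9), with $\phi'=\psi$, give

$$
\int(u\psi+D\psi')\,d\nu=0\qquad\text{for all smooth }\psi\text{ on }[-1,1].
\tag{S13}
$$

On the open interval this says $(D\nu)'=u\nu$ in the sense of distributions. There $\nu$ is a multiple of

$$
\frac{1}{D(z)}\exp\Big(\int_0^z\frac uD\Big)\,dz .
\tag{S14}
$$

It remains to exclude atoms at the poles.

At a pole with $u\ne0$, take $\psi$ to be a bump of width $r$ that equals $1$ at the pole. Because $D$ vanishes there, $D\psi'$ stays bounded and tends to zero pointwise as $r\to0$. Dominated convergence in Eq. (S13) shows that the atom is zero.

At a singular pole, choose $\theta>0$ with $\theta\sigma<\mu$. Equation (S11) near the pole and Eq. (S9) away from it give

$$
\mathcal G|x|^{-\theta}\le\varepsilon\big(C-c|x|^{-\theta}\big)\qquad\text{for }|x|\ge\varepsilon^{2/3}.
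$$

Start near the equator, and let $\tau$ be the first time at which $|x|<\varepsilon^{2/3}$. The function $G(t)=\mathbb E[|x_t|^{-\theta};\tau>t]$ obeys $G'\le\varepsilon(C-cG)$, so it is bounded uniformly in $t$ and $N$. Therefore

$$
\Pr(|x_{t_N}|<r)\le Cr^\theta+\Pr(\tau\le t_N).
$$

By Eq. (S12) and (M), $\nu(|x|<r)\le Cr^\theta$, so there is no atom.

Thus $\nu$ is the normalized measure (S14). The same argument applies to $\nu'$. In every case $\nu=\nu'$, and this contradiction proves Eq. (14).

#### III.E. The add–remove protocol

Fix $y_1<y_2$ and a weight $\pi_0>0$. Suppose that, within a time $t$, one operation carries weight $\pi_0$ from $z\ge y_2$ to $z\le y_1$, and the opposite operation carries weight $\pi_0$ back. In sectors with $S-J$ bounded we still have $W_k=SA_k(z)+O(1)$, which is all that is needed here.

If $v\not\equiv0$, choose $y\in(y_1,y_2)$ with $v(y)\ne0$. Equation (S10), or its mirror image, applies to one of the two directions and gives $t\ge e^{cN}$.

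If $v\equiv0$, the drift of $z$ and its variance per unit time are both $O(\varepsilon)$. Then

$$
\pi_0(y_2-y_1)^2\le\mathbb E(z_t-z_{t=0})^2\le C(\varepsilon t+\varepsilon^2t^2),
$$

so $t\ge cN$. The exponent $1$ is therefore also optimal for the physical switching time.
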